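\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\newcommand{\dimM}{\overline{\dim}_{\mathcal{M}}\,}

\begin{document}

\title[A short proof of a restriction theorem]
{A short proof of the restriction theorem for H\"older continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angel, Balka, M\'ath\'e and Peres proved that $\max\{1/2,\alpha\}$ is the
critical dimension for restricting $\alpha$-H\"older functions to sets on
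which they have bounded variation. They also found the critical dimensions
for finite $\beta$-variation and for $\beta$-H\"older continuity, in both
the Hausdorff and the upper Minkowski sense. We give a short, self-contained
proof of this theorem in its general form. All the upper bounds come from the
series $\sum_j 2^{-\alpha j^2}\dist(2^{j^2}x,2\Z)$ and one recursive
inequality. Combined with a first moment count, the same inequality gives
their restriction theorem for fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<1$ we write $C^\alpha$ for the class of real-valued
$\alpha$-H\"older functions on $[0,1]$, and we put
\[
V(\alpha)=\inf_{f\in C^\alpha}\sup\{\dimH A: A\subset[0,1]
\text{ and $f|_A$ has bounded variation}\},
\]
where $\dimH$ is Hausdorff dimension. Kahane and Katznelson \cite{KK} placed
$V(\alpha)$ between $1/2$ and $1/(2-\alpha)$, and raised the question of
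whether the larger value is the true one. Angel, Balka, M\'ath\'e and Peres
\cite[Theorem~1.1]{ABMP} showed that it is not.

\begin{theorem}[Angel--Balka--M\'ath\'e--Peres]\label{t:V}
If $0<\alpha<1$, then $V(\alpha)=\max\{1/2,\alpha\}$.
\end{theorem}

We give a simpler proof of this theorem and of its general form,
Theorem~\ref{t:main} below. The main issue is the upper bound, for which we
use the sawtooth series
\begin{equation}\label{eq:T}
T_\alpha(x)=\sum_{j=0}^\infty 2^{-\alpha j^2}\dist\big(2^{j^2}x,\,2\Z\big),
\qquad x\in[0,1].
\end{equation}
Suppose that $T_\alpha$ has bounded variation on $A$, and consider the grids
of mesh $2^{-n^2}$. On each cell of a grid, $T_\alpha$ is close to a steep
linear function. So if $T_\alpha$ is nearly constant on the part of $A$ in a
cell, then this part lies in a short interval and meets few cells of the next
grid. Every other cell uses up a definite amount of variation. Such cells are
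so few that we need no information about $A$ inside them.

\section{Related work and general statements}

Let $A\subset[0,1]$, $g\colon A\to\R$ and $\beta>0$. We write
$g\in C^\beta(A)$ if $|g(x)-g(y)|\le c|x-y|^\beta$ on $A$ for some constant
$c$. The \emph{$\beta$-variation} $V^\beta(g)$ is the supremum of
$\sum_i|g(x_i)-g(x_{i-1})|^\beta$ over all finite increasing sequences in
$A$. Upper Minkowski dimension is denoted by $\dimM$.

For merely continuous functions the critical Hausdorff dimensions are
$1-\beta$ for $\beta$-H\"older restrictions and $1/2$ for restrictions of
bounded variation. Elekes \cite{E} proved the upper bounds, and Kahane and
Katznelson \cite{KK} and M\'ath\'e \cite{M} proved the lower bounds.
M\'ath\'e also obtained the lower bound $\beta/(\beta+1)$ for finite
$\beta$-variation. Balka and Peres \cite{BP} used Brownian motion to prove
Theorem~\ref{t:V} for $\alpha<1/2$.

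\begin{definition}
For $0<\alpha<1$ and $\beta>0$ put
\begin{align*}
H(\alpha,\beta)&=\inf_{f\in C^\alpha}
  \sup\{\dimH A: A\subset[0,1],\ f|_A\in C^\beta(A)\},\\
V(\alpha,\beta)&=\inf_{f\in C^\alpha}
  \sup\{\dimH A: A\subset[0,1],\ V^\beta(f|_A)<\infty\}.
\end{align*}
The same formulas with $\dimM$ define $\overline H(\alpha,\beta)$ and
$\overline V(\alpha,\beta)$.
\end{definition}

Theorem~\ref{t:V} is the formula for $V(\alpha,1)$ in the next result,
which is \cite[Theorem~2.8]{ABMP}.

\begin{theorem}[Angel--Balka--M\'ath\'e--Peres]\label{t:main}
Let $0<\alpha<1$. Then
\begin{align*}
H(\alpha,\beta)&=\overline H(\alpha,\beta)=1-\beta
  &&\text{if } \alpha<\beta\le 1,\\
V(\alpha,\beta)&=\overline V(\alpha,\beta)
  =\max\{\alpha\beta,\beta/(\beta+1)\}
  &&\text{if } 0<\beta<1/\alpha.
\end{align*}
\end{theorem}

We deduce the upper bounds from the following property of the series
\eqref{eq:T}.

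\begin{theorem}\label{t:saw}
Let $0<\alpha<1$ and $f=T_\alpha$. Then $f\in C^\alpha$, and for every
$A\subset[0,1]$ and $\beta>0$:
\begin{enumerate}
\item\label{i:H} if $\beta>\alpha$ and $f|_A\in C^\beta(A)$, then
$\dimM A\le 1-\alpha$;
\item\label{i:V} if $V^\beta(f|_A)<\infty$, then
$\dimM A\le\max\{1-\alpha,\alpha\beta\}$.
\end{enumerate}
\end{theorem}

In \cite{ABMP} this role is played by self-affine functions, which are
constructed for a countable dense set of exponents. Theorem~\ref{t:saw}
covers every exponent, so an explicit function attains the infimum
$\overline V(\alpha,\beta)$ in every case of Theorem~\ref{t:main}. Our
argument also gives the random counterpart \cite[Theorem~2.10]{ABMP}.

\begin{theorem}[Angel--Balka--M\'ath\'e--Peres]\label{t:fBm}
Let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst index
$\alpha\in(0,1)$. With probability one, statements \eqref{i:H} and
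\eqref{i:V} hold for $f=B$, simultaneously for all $A$ and $\beta$.
\end{theorem}

The proof in \cite{ABMP} starts from a bound on scaled local times at all
pairs of scales. For finite variation, it selects in each cell a long
sequence of points with separated consecutive values, and so bounds the
variation from below in terms of the number of occupied subcells. The
resulting inequality is iterated along scales fitted to the final resolution.
H\"older restrictions need a second iteration, along different scales.

We keep the idea of an induction over scales, which comes from
\cite{ABP,ABMP}, and our condition \eqref{eq:cover} is a weak form of the
local time bound in \cite{ABMP}. The first simplification is to take only two
points from each cell where $f|_A$ oscillates, and to count all its subcells
as occupied. On the fixed scales $2^{-n^2}$ this loss is harmless, and one
telescoping sum proves both \eqref{i:H} and \eqref{i:V}. The second is that
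for $T_\alpha$ condition \eqref{eq:cover} follows from the triangle
inequality, so no self-affine sets have to be constructed. For fractional
Brownian motion, one expectation replaces the stopping time argument. We do
not recover the error terms for covering numbers in \cite[Section~4]{ABMP},
which the theorems above do not need.

Series such as \eqref{eq:T} go back to Besicovitch and Ursell \cite{BU}.
Kahane and Katznelson applied sawtooth series to restriction problems, and
the splitting into a steep linear part and a small remainder is theirs
\cite[Section~3.3]{KK}. They use one scale at a time, whereas here the gains
from successive scales are multiplied.

Section~\ref{s:count} contains the counting argument. In
Section~\ref{s:saw} we prove Theorems~\ref{t:saw} and~\ref{t:main},
including the lower bounds, which \cite{ABMP} quotes from earlier papers.
Section~\ref{s:fBm} proves Theorem~\ref{t:fBm} and is not needed for the
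other results.

\section{Preliminaries}

Throughout the paper
\[
M_n=2^{n^2}\quad(n\ge0),\qquad b_n=M_n/M_{n-1}=2^{2n-1}\quad(n\ge1).
\]
The \emph{cells of order $n$} are the intervals $[p/M_n,(p+1)/M_n)$ for
$p=0,\dots,M_n-1$, with the point $1$ added to the last one. A cell of order
$n-1$ consists of $b_n$ cells of order $n$. Let $N_n(A)$ be the number of
cells of order $n$ that meet $A$.

If $1/M_n\le\delta<1/M_{n-1}$, then $N_n(A)$ intervals of length $\delta$
suffice to cover $A$. Since $\log M_n/\log M_{n-1}\to1$, it follows that
\begin{equation}\label{eq:dim}
N_n(A)=O(M_n^s)\quad\text{implies}\quad\dimM A\le s.
\end{equation}
We use two other elementary facts about dimension, see \cite{F}. First,
$\dimH A\le\dimM A$. Second, $\dimH A\ge d\,\dimH g(A)$ whenever
$g\in C^d(A)$. Lebesgue measure is denoted by $\lambda$.

\section{Functions satisfying a covering estimate}\label{s:count}

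Both Theorem~\ref{t:saw} and Theorem~\ref{t:fBm} will follow from the next
lemma.

\begin{lemma}\label{l:count}
Let $0<\alpha<1$ and $f\colon[0,1]\to\R$. Suppose that for each $s>1-\alpha$
and all large enough $n$, every subset $E$ of a cell of order $n-1$ satisfies
\begin{equation}\label{eq:cover}
\diam f(E)\le M_n^{-\alpha}\quad\Longrightarrow\quad N_n(E)\le b_n^s.
\end{equation}
Then statements \eqref{i:H} and \eqref{i:V} of Theorem~\ref{t:saw} hold for
$f$.
\end{lemma}

\begin{proof}
Fix $A\subset[0,1]$ and $s>1-\alpha$. Call a cell $I$ of order $n-1$
\emph{bad} if $\diam f(A\cap I)>M_n^{-\alpha}$, and let $K_n$ be the number
of these cells. We have $N_n(A\cap I)\le b_n$ if $I$ is bad. Otherwise
$N_n(A\cap I)\le b_n^s$ by \eqref{eq:cover}, provided that $n$ is large.
Hence
\[
N_n(A)\le b_n^sN_{n-1}(A)+b_nK_n,
\]
that is,
\[
\frac{N_n(A)}{M_n^s}-\frac{N_{n-1}(A)}{M_{n-1}^s}\le\frac{b_nK_n}{M_n^s}.
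\]
By \eqref{eq:dim}, we get $\dimM A\le s$ as soon as
$\sum_n b_nK_nM_n^{-s}$ converges.

In case \eqref{i:H}, for large $n$ every cell $I$ of order $n-1$ satisfies
$\diam f(A\cap I)\le cM_{n-1}^{-\beta}\le M_n^{-\alpha}$. So $K_n$ is
eventually zero, and the series converges for every $s>1-\alpha$.

In case \eqref{i:V}, pick in each bad cell two points of $A$ whose values
differ by more than $M_n^{-\alpha}$. Listing all these points in increasing
order shows that $K_nM_n^{-\alpha\beta}\le V^\beta(f|_A)$. The terms of the
series are therefore $O(2^{2n-(s-\alpha\beta)n^2})$, and it converges for
every $s>\max\{1-\alpha,\alpha\beta\}$.
\end{proof}

\section{Sawtooth series and the proof of Theorem~\ref{t:main}}\label{s:saw}

Since $H\le\overline H$ and $V\le\overline V$, we have to bound $\overline H$
and $\overline V$ from above, and $H$ and $V$ from below.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{t:saw}]
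Write $f=P_n+R_n$, where $P_n$ is the sum of the terms of \eqref{eq:T} with
$j<n$. The function $P_n$ is continuous, and on each cell of order $n-1$ it
is linear with slope $\sum_{j<n}\pm M_j^{1-\alpha}$. As $b_n\to\infty$, this
sum is dominated by its last term, and $\sum_{j\ge n}M_j^{-\alpha}$ is
dominated by its first term. Thus, for large $n$,
\begin{equation}\label{eq:split}
\tfrac12M_{n-1}^{1-\alpha}\le|P_n'|\le2M_{n-1}^{1-\alpha}
\qquad\text{and}\qquad 0\le R_n\le2M_n^{-\alpha}.
\end{equation}
If $n$ is large and $1/M_n<|x-y|\le1/M_{n-1}$, then
\[
|f(x)-f(y)|\le2M_{n-1}^{1-\alpha}|x-y|+2M_n^{-\alpha}\le4|x-y|^\alpha.
\]
Since $f$ is bounded, this proves that $f\in C^\alpha$.

Now let $E$ lie in a cell of order $n-1$, with $\diam f(E)\le M_n^{-\alpha}$.
For $x,y\in E$, \eqref{eq:split} gives
\[
\tfrac12M_{n-1}^{1-\alpha}|x-y|\le|P_n(x)-P_n(y)|\le3M_n^{-\alpha}.
\]
So $\diam E\le6b_n^{1-\alpha}/M_n$, and hence
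$N_n(E)\le6b_n^{1-\alpha}+2$. For any $s>1-\alpha$ this is eventually at most
$b_n^s$, and Lemma~\ref{l:count} applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:main}]
For $\alpha\le\gamma<1$ we have $T_\gamma\in C^\gamma\subset C^\alpha$. If
also $\gamma<\beta\le 1$, then Theorem~\ref{t:saw}\,\eqref{i:H} gives
$\overline H(\alpha,\beta)\le1-\gamma$, and we let $\gamma\uparrow\beta$.
For the variation take $\gamma=\max\{\alpha,1/(\beta+1)\}$. Then
$1-\gamma\le\gamma\beta$, so Theorem~\ref{t:saw}\,\eqref{i:V} gives
\[
\overline V(\alpha,\beta)\le\gamma\beta
=\max\{\alpha\beta,\beta/(\beta+1)\}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

The ideas in this subsection are known. We use a Cantor set as in
\cite[Theorem~4.3]{BP}, and the splitting procedure of
\cite[Sections~2.2 and~3.2]{KK}. Those papers let the parameters change from
step to step in order to attain the critical dimension.
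Theorem~\ref{t:main} concerns only suprema, so constant parameters are
enough, and one lemma serves for all three bounds.

\begin{lemma}\label{l:tree}
Let $f\colon[0,1]\to\R$, let $0<r<1$ and $c,C,\gamma,d>0$, and assume that
$m=r^{-d}$ is an integer. Consider a tree of non-empty compact sets whose
generation $0$ consists of $[0,1]$. Suppose that each set $E$ of generation
$n$ has $m$ children $E_0,\dots,E_{m-1}\subset E$, and that
\[
\diam f(E)\le Cr^{\gamma n},\qquad
\min E_i-\max E_{i-1}\ge cr^n\quad(0<i<m).
\]
Let $A$ consist of the points that lie in a set of every generation. Then
$\dimH A\ge d$ and $f|_A\in C^\gamma(A)$. Moreover, $V^\beta(f|_A)<\infty$ if
$\gamma\beta>d$.
\end{lemma}

\begin{proof}
The indices of the successive children containing a point $x\in A$ form its
\emph{address}. Let $g(x)\in[0,1]$ be the number whose base $m$ digits are
this address. By compactness every address occurs, so $g(A)=[0,1]$. Points
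with the same address have the same values of $f$ and of $g$. If the
addresses of $x$ and $y$ share exactly $n$ initial digits, then
\[
|x-y|\ge cr^n,\qquad |g(x)-g(y)|\le r^{dn},\qquad
|f(x)-f(y)|\le Cr^{\gamma n}.
\]
Thus $f|_A\in C^\gamma(A)$ and $g\in C^d(A)$, and the latter gives
$\dimH A\ge d$.

Given a finite increasing sequence in $A$, assign each consecutive pair with
different addresses to the last set of the tree that contains both points.
A pair assigned to $E$ spans one of the $m-1$ gaps between the children of
$E$, and no gap is spanned by two pairs. Therefore
\[
V^\beta(f|_A)\le\sum_{n\ge0}m^{n+1}(Cr^{\gamma n})^\beta
=mC^\beta\sum_{n\ge0}r^{(\gamma\beta-d)n},
\]
which is finite if $\gamma\beta>d$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
Fix $f\in C^\alpha$. First let $0<d<\alpha\beta<1$ and $r=2^{-1/d}$, so that
$r<1/2$. As the children of an interval take its two closed end subintervals
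of relative length $r$. Lemma~\ref{l:tree} applies with $\gamma=\alpha$ and
$c=1-2r$. Letting $d\uparrow\alpha\beta$ we obtain
$V(\alpha,\beta)\ge\alpha\beta$.

For the other two bounds let $p,q$ be positive integers, and put $m=2^p$,
$k=2^q$ and $r=1/(2mk)$. Fix $C>\diam f([0,1])$. We build a tree in which
each set $E$ of generation $n$ satisfies
\[
\lambda(E)\ge r^n\qquad\text{and}\qquad\diam f(E)\le Ck^{-n}.
\]
Given such an $E$, cut $[0,1]$ into consecutive closed intervals
$I_0,\dots,I_{2m-1}$ that carry equal parts of the measure of $E$. Cover
$f(E)$ by $k$ closed intervals of length $Ck^{-n-1}$. For each $0\le i<m$ we
can choose one of these, $J_i$, so that the compact set
\[
E_i=E\cap I_{2i}\cap f^{-1}(J_i)
\]
has measure at least $\lambda(E)/(2mk)\ge r^{n+1}$. Between $E_{i-1}$ and
$E_i$ lies the interval $I_{2i-1}$, whose length is at least $r^n/(2m)$. So
Lemma~\ref{l:tree} applies with
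\[
d=\frac{p}{p+q+1}\qquad\text{and}\qquad\gamma=\frac{q}{p+q+1}.
\]

For any $0<t<1$, a suitable choice of $p,q$ brings $(d,\gamma)$ arbitrarily
close to $(1-t,t)$. If $t>\beta$, we can thus have $\gamma>\beta$, and then
$f|_A\in C^\beta(A)$. Letting $t\downarrow\beta$ gives
$H(\alpha,\beta)\ge1-\beta$ for $\beta<1$, and for $\beta=1$ this bound is
trivial. If $t>1/(\beta+1)$, then $t\beta>1-t$, so we can have
$\gamma\beta>d$. Letting $t\downarrow1/(\beta+1)$ gives
$V(\alpha,\beta)\ge\beta/(\beta+1)$.
\end{proof}

\section{Restrictions of fractional Brownian motion}\label{s:fBm}

We prove Theorem~\ref{t:fBm} by checking the hypothesis of
Lemma~\ref{l:count}. Recall that $B$ is the continuous centered Gaussian
process with $B(0)=0$ and $\E(B(t)-B(u))^2=|t-u|^{2\alpha}$. We need two
classical facts.

The first is the modulus of continuity, see \cite[Corollary~7.2.3]{MR}.
Almost surely there is a finite $L$ such that, for $t,u\in[0,1]$,
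\begin{equation}\label{eq:mod}
|B(t)-B(u)|\le Lh^\alpha\sqrt{\log(1/h)}
\qquad\text{whenever } 0<|t-u|\le h\le1/2.
\end{equation}

The second is the Mandelbrot--Van Ness representation \cite{MV}. The process
can be realized as
\[
B(t)=a\int_{-\infty}^t
\big((t-v)^{\alpha-1/2}-|v|^{\alpha-1/2}\mathbf 1_{\{v<0\}}\big)\,
\mathrm dW(v),
\]
where $a=a(\alpha)>0$ and $W$ is a two-sided Brownian motion. Let $\iF_u$ be
generated by the increments of $W$ up to time $u$, and let $0\le u<t$. The
contribution of $[u,t]$ to $B(t)$ is independent of $\iF_u$, and it is normal
with variance $a^2(t-u)^{2\alpha}/(2\alpha)$. The rest of $B(t)$ is
$\iF_u$-measurable, and so is $B|_{[0,u]}$. Bounding the normal density by
its maximum, we find $c=c(\alpha)\ge1$ such that for all $h>0$
\begin{equation}\label{eq:small}
\P\big(|B(t)-B(u)|\le h\mid\iF_u\big)\le ch\,(t-u)^{-\alpha}.
\end{equation}

The count below is a discrete form of the familiar moment method for
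occupation times; compare \cite{Be,K,P}.

\begin{proof}[Proof of Theorem~\ref{t:fBm}]
Let $n\ge2$ and $\ell=n^2$. A \emph{chain} is a sequence $t_1<\dots<t_\ell$
of left endpoints of cells of order $n$ such that
\[
t_j-t_{j-1}\le1/M_{n-1}\qquad\text{and}\qquad
|B(t_j)-B(t_{j-1})|\le\ell M_n^{-\alpha}\qquad(1<j\le\ell).
\]
Let $Z_n$ be the number of chains. There are $M_n=2^\ell$ choices for $t_1$,
and $t_j-t_{j-1}=k_j/M_n$ with integers $1\le k_j\le b_n$. By
\eqref{eq:small} and successive conditioning, a given choice is a chain with
probability at most $\prod_{j=2}^\ell c\ell k_j^{-\alpha}$. Hence, with
$c_1=2c/(1-\alpha)$,
\[
\E Z_n\le2^\ell\Big(c\ell\sum_{k=1}^{b_n}k^{-\alpha}\Big)^{\ell-1}
\le\big(c_1\ell b_n^{1-\alpha}\big)^\ell.
\]
By Markov's inequality, the bound
\begin{equation}\label{eq:Z}
Z_n\le\big(2c_1\ell b_n^{1-\alpha}\big)^\ell
\end{equation}
fails with probability at most $2^{-n^2}$. So, by the Borel--Cantelli lemma,
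almost every path satisfies \eqref{eq:Z} for all large $n$. Fix such a path
that also satisfies \eqref{eq:mod}, and let $n$ be so large that
\eqref{eq:Z} holds and $1+2Ln\le\ell$.

Let $E$ lie in a cell of order $n-1$, with $\diam B(E)\le M_n^{-\alpha}$, and
put $N=N_n(E)$. Consider the left endpoints of the $N$ cells of order $n$
that meet $E$. By \eqref{eq:mod} with $h=1/M_n$, the values of $B$ at any two
of them differ by at most $(1+2Ln)M_n^{-\alpha}$. So any $\ell$ of them form
a chain. If $N\ge\ell$, then $(N/\ell)^\ell\le\binom N\ell\le Z_n$, and
\eqref{eq:Z} gives
\[
N\le2c_1n^4b_n^{1-\alpha}.
\]
This also holds if $N<\ell$. Since $b_n$ grows exponentially, for any
$s>1-\alpha$ the right side is eventually at most $b_n^s$.
Lemma~\ref{l:count} now gives the theorem.
\end{proof}

\end{document}
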